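\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{The adaptive Euler scheme for invariant measures\\ under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler scheme with adaptive decreasing step that Lemaire introduced for diffusions with locally Lipschitz coefficients. For elliptic diffusions we remove every dissipativity and growth assumption. With an explicit step bound, the empirical measures converge almost surely as soon as an invariant probability $\nu$ exists. For Gaussian noise and steps $n^{-p}$, $0<p<1$, the ergodic theorem holds for every function in $L^1(\nu)$. Weak convergence extends to hypoelliptic diffusions with a positive density. Without any nondegeneracy, a Lyapounov function with $\A V\le\beta-\alpha\phi(V)$ suffices if $\int^\infty dv/(v\phi(v))<\infty$, and this integral test is sharp. For monotone and Hamiltonian systems we obtain the optimal exponential moments.
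\end{abstract}

\section{Introduction}

Let $(x_t)_{t\ge0}$ solve
\begin{equation}\label{sde}
dx_t=b(x_t)\,dt+\sigma(x_t)\,dB_t,\qquad x_0\in\R^d,
\end{equation}
where $B$ is a multidimensional Brownian motion and $b,\sigma$ are only locally Lipschitz. The problem is to compute an invariant probability of \eqref{sde} from one simulated path.

For coefficients of at most linear growth, Talay \cite{T} used the Euler scheme with constant step, and Lamberton and Pag\`es \cite{LP1,LP2} proved almost sure convergence of the empirical measures of the scheme with decreasing steps $\gamma_n$. When $b$ grows faster, the explicit scheme can diverge \cite{MSH}. Lemaire \cite{L} proposed to shorten the step where the coefficients are large:
\begin{equation}\label{scheme}
X_{n+1}=X_n+\tg_{n+1}b(X_n)+\sqrt{\tg_{n+1}}\,\sigma(X_n)U_{n+1},\qquad \tg_{n+1}=\gamma_{n+1}\wedge\chi(X_n).
\end{equation}
His two main theorems require a function $V$ with $\langle\nabla V,b\rangle\le\beta-\alpha V$, such that $|b|$ is bounded by a power of $V$ and $\operatorname{Tr}\sigma\sigma^*\le C_\sigma V^{1-a}$. Moreover $V$ must be essentially quadratic, either in all variables (monotone systems) or in the momentum (Hamiltonian systems). He proves that the adaptation eventually stops, that weak limits of the empirical measures are invariant, and that $\exp(\lambda V^a)$ has bounded empirical means for $\lambda<\lambda_0/s$. Here $s>1$ depends on the steps and weights, and $\lambda_0$ depends on the noise and on $\chi$.

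Pag\`es and Rey \cite{PR} later gave an abstract form of this method, which assumes a drift inequality for the scheme and a moment bound on its martingale increments. The long time behaviour of other adaptive schemes is studied in \cite{LMS,FG} and, for superlinear $\sigma$, by Wen, Huang and Li \cite{WHL}. For tamed schemes see \cite{Br,BMW}. Johnston and Monmarch\'e \cite{JM} use general Lyapounov functions on finite time intervals. All the long time results that we know of assume some quantitative dissipativity and restrict the growth of the coefficients.

The diffusion itself needs neither. If it is elliptic and has an invariant probability $\nu$, its time averages converge for every $f\in L^1(\nu)$. We ask whether \eqref{scheme} can do as well, and obtain the following answers.
\begin{itemize}
\item For elliptic diffusions it can (Theorem~\ref{thm-ell}). No Lyapounov function is assumed, and $\chi$ is an explicit function of local bounds on the coefficients.
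\item For hypoelliptic diffusions with a positive density, the existence of $\nu$ still gives almost sure weak convergence for all small enough $\chi$ (Theorem~\ref{thm-hypo}).
\item For arbitrary diffusions, any proper $C^2$ function with $\A V\le\beta-\alpha\phi(V)$ suffices, provided that $\int^\infty dv/(v\phi(v))<\infty$ (Theorem~\ref{thm-lyap}). When the integral diverges, tightness can fail for all small $\chi$, even if the invariant probability is unique (Theorem~\ref{thm-counter}).
\item For Lemaire's systems and his own step bounds, $\lambda_0/s$ can be replaced by the optimal constant (Theorem~\ref{thm-exp}).
\end{itemize}

The main tool in the elliptic case is a comparison of the potentials of the scheme with those of the diffusion, with a constant independent of the speed of mixing. It was suggested by O'Cinneide's entrywise perturbation bound for finite Markov chains \cite{OC}. The cycles that we define by random killing follow Neveu \cite{N}.

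We prove no rate of convergence, and our step bounds are not tuned for practical use. Some logarithmically decreasing steps and some superpolynomial weights allowed in \cite{L} are not covered.

Sections 2 and 3 fix the framework and collect elementary tools. Section 4 treats general Lyapounov functions, and Section 5 applies the result to the systems of \cite{L}. Sections 6 and 7 deal with elliptic and hypoelliptic systems. Section 8 contains the counterexample.

\section{Framework and algorithm}

Throughout, \eqref{sde} does not explode. We write $\A$ for its generator, $\Sigma=\sigma\sigma^*$ and $\ell=1+|b|+\|\sigma\|$.

\begin{assumption}\label{a-noise}
The sequence $(\gamma_n)_{n\ge1}$ is nonincreasing, $\gamma_n\to0$ and $\Gamma_n=\sum_{k\le n}\gamma_k\to\infty$. The $U_n$ are i.i.d.\ and centered, with identity covariance and moments of all orders, and $\sum_n\P(|U_1|>\gamma_n^{-1/4})<\infty$.
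\end{assumption}

This assumption is always in force. The last condition is void for bounded noise. For the generalized Gaussian noise of \cite{L} it holds when $\gamma_n=O(\log^{-3}n)$.

The \emph{step bound} $\chi$ in \eqref{scheme} is a Borel function, bounded away from $0$ on compact sets. It may depend on $n$, provided that all bounds imposed on it are uniform in $n$. We take $X_0=x_0$, $\F_n=\sigma(U_1,\dots,U_n)$ and
\[
T_n=\sum_{k=1}^n\tg_k,\qquad \nu_n=\frac1{T_n}\sum_{k=1}^n\tg_k\,\delta_{X_{k-1}}.
\]
For deterministic weights $\eta_k>0$ with $H_n=\sum_{k\le n}\eta_k\to\infty$, we also set $\nu_n^\eta=H_n^{-1}\sum_{k\le n}\eta_k\delta_{X_{k-1}}$. We then require
\begin{equation}\label{weights}
\Gamma_n\frac{\eta_n}{\gamma_n}+\sum_{k<n}\Gamma_k\Bigl|\frac{\eta_{k+1}}{\gamma_{k+1}}-\frac{\eta_k}{\gamma_k}\Bigr|=O(H_n).
\end{equation}

\begin{rem}
Condition \eqref{weights} holds for $\eta=\gamma$, and for $\gamma_n=n^{-p}$, $\eta_n=n^{-q}$ with $p<1$, $q\le1$. This includes all the polynomial pairs of \cite{L}. On the event that $\tg_n=\gamma_n$ eventually, Abel summation gives $\limsup|\nu_n^\eta(f)|\le C\limsup|\nu_n(f)|$ for all $f$. On that event our convergence results therefore pass from $\nu_n$ to $\nu_n^\eta$.
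\end{rem}

Constants $C$ may change between occurrences.

\section{Preliminary results}

For $0<h\le1$ put
\[
x^h=x+hb(x)+\sqrt h\,\sigma(x)\hat U,\qquad \hat U=U_1\one_{\{|U_1|\le h^{-1/4}\}},\qquad \A_hu(x)=\frac{\E u(x^h)-u(x)}h .
\]
Then $|x^h-x|\le\ell(x)h^{1/4}$, and $|\E\hat U|+\|\E\hat U\hat U^*-I\|\le Ch$.

Consider the scheme that follows \eqref{scheme} up to an index $n_0$, and afterwards truncates $U_{n+1}$ at level $\tg_{n+1}^{-1/4}$. By the Borel--Cantelli lemma, almost surely it coincides with \eqref{scheme} once $n_0$ is large. Our conclusions are asymptotic, so we can condition on $\F_{n_0}$ and shift the indices. \emph{Hence in the proofs we may assume that the noise is truncated, and that $\gamma_1$ is smaller than any threshold independent of the starting point.} We do so except in Section 5.

\begin{lem}\label{lem-taylor}
Let $u\in C^2$ and $h\le1$. With suprema over $|y-x|\le\ell(x)h^{1/4}$,
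\[
|\A_hu-\A u|(x)\le C\sqrt h\,\ell(x)^2\bigl(|\nabla u(x)|+\sup\|D^2u(y)\|\bigr)+C\sup\bigl\|\sigma(x)^*\bigl(D^2u(y)-D^2u(x)\bigr)\sigma(x)\bigr\|.
\]
In particular, for every continuous $e>0$ there is a continuous $\chi_0>0$ such that $|\A_hu-\A u|(x)\le e(x)$ whenever $h\le\chi_0(x)$.
\end{lem}

\begin{proof}
Apply Taylor's formula at order two and the bounds on $\hat U$. The right side tends to $0$ with $h$, locally uniformly in $x$.
\end{proof}

\begin{lem}\label{lem-lln}
Let $(\G_v)_{v\ge1}$ be a filtration. Let $Y_v\ge0$ be $\G_{v+1}$-measurable, and let $k_v>0$ be $\G_v$-measurable with $k_v\uparrow\infty$. If $\sum_v\E[((Y_v/k_v)\wedge1)^2\mid\G_v]<\infty$ a.s., then a.s.
\[
Y_v=o(k_v),\qquad \sum_{w\le v}\bigl(Y_w-\E[Y_w\wedge k_w\mid\G_w]\bigr)=o(k_v).
\]
\end{lem}

\begin{proof}
The series $\sum((Y_v/k_v)\wedge1)^2$ converges a.s., since its compensator does. The martingale $\sum k_v^{-1}(Y_v\wedge k_v-\E[Y_v\wedge k_v\mid\G_v])$ has a finite bracket, so it converges. Apply Kronecker's lemma.
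\end{proof}

We use three further classical facts. The first is L\'evy's lemma: for events $A_v\in\G_{v+1}$, the series $\sum\one_{A_v}$ and $\sum\P(A_v\mid\G_v)$ a.s.\ diverge together, and their partial sums are then equivalent \cite{HH}. The second is Kac's moment bound, which follows by expanding the power: for an adapted sequence $a_n\ge0$,
\begin{equation}\label{kac}
\E\Bigl[\sum_{k\ge n}a_k\Bigm|\F_n\Bigr]\le M\ \text{ for all }n\quad\Longrightarrow\quad \E\Bigl(\sum_k a_k\Bigr)^j\le j!\,M^j .
\end{equation}
Finally, let $(x_t)_{t\in\R}$ be a stationary solution with marginal $\nu$. For $f\ge0$ and bounded $\kappa\ge0$,
\begin{equation}\label{cycle}
\E\int_0^\infty\kappa(x_0)e^{-\int_0^t\kappa(x_s)ds}f(x_t)\,dt
=\E\Bigl[f(x_0)\int_0^\infty\kappa(x_{-t})e^{-\int_{-t}^0\kappa(x_s)ds}dt\Bigr]\le\nu(f).
\end{equation}

\section{Convergence of empirical measures}

\begin{assumption}\label{a-lyap}
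There are a $C^2$ function $V\ge1$ tending to $\infty$ at infinity, constants $\alpha,\beta>0$ and a nondecreasing $\phi:[1,\infty)\to[1,\infty)$ such that
\[
\A V\le\beta-\alpha\phi(V),\qquad \int_1^\infty\frac{dv}{v\phi(v)}<\infty .
\]
\end{assumption}

By Lemma~\ref{lem-taylor}, every sufficiently small step bound satisfies, for some $\alpha',\beta'>0$,
\begin{equation}\label{adm}
\chi\le\ell^{-4},\qquad \A_hV(x)\le\beta'-\alpha'\phi(V(x))\quad\text{for }h\le\chi(x).
\end{equation}

\begin{thm}\label{thm-lyap}
Under Assumption~\ref{a-lyap} and \eqref{adm}, almost surely $T_n\to\infty$, the sequence $(\nu_n)$ is tight, and all its weak limits are invariant for \eqref{sde}. Moreover, if $\varrho:[1,\infty)\to[0,\infty)$ is nonincreasing and $\int_1^\infty\varrho(v)\,dv/v<\infty$, then
\begin{equation}\label{ui}
\lim_{R\to\infty}\limsup_n\nu_n\bigl(\varrho(V)\phi(V)\one_{\{V>R\}}\bigr)=0\quad a.s.
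\end{equation}
\end{thm}

Nothing is assumed about the size of $b$, $\sigma$, $\nabla V$ or $D^2V$. In particular, we have no bound on the martingale increments of $V(X_n)$.

\subsection{A.s.\ tightness}

\begin{proof}[Proof of \eqref{ui} and of tightness]
Write $V_n=V(X_n)$. The first step is a variant of the supermartingale argument in \cite[Section 3]{L}. Let $\theta\ge0$ be bounded, nonincreasing and integrable on $[0,\infty)$. Since $T_{n+1}$ is $\F_n$-measurable,
\[
\E[\theta(T_{n+1})V_{n+1}\mid\F_n]\le\theta(T_n)V_n+\theta(T_{n+1})\tg_{n+1}\bigl(\beta'-\alpha'\phi(V_n)\bigr).
\]
Hence $\theta(T_n)V_n+\alpha'\sum_{k<n}\theta(T_{k+1})\tg_{k+1}\phi(V_k)+\beta'\int_{T_n}^\infty\theta$ is a nonnegative supermartingale, and a.s.
\begin{equation}\label{rs}
\sup_n\theta(T_n)V_n<\infty,\qquad \sum_n\theta(T_{n+1})\tg_{n+1}\phi(V_n)<\infty .
\end{equation}
Take $\theta(t)=e^{-t}$. If $(T_n)$ were bounded, so would be $(X_n)$, and then $\tg_n=\gamma_n$ eventually, which is absurd. Thus $T_n\to\infty$.

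Next take $\theta(t)=\varrho(\sqrt{t\vee1})/(t\vee1)$, which is integrable. By \eqref{rs} and Kronecker's lemma,
\begin{equation}\label{high}
\frac1{T_n}\sum_{k<n}\tg_{k+1}\varrho(V_k)\phi(V_k)\one_{\{V_k>\sqrt{T_{k+1}}\}}\longrightarrow0 .
\end{equation}
For the other terms, let $I_j=\{n:(j-1)^2<T_{n+1}\le j^2\}$, and put $a_n=\tg_{n+1}\phi(V_n)\one_{\{V_n\le j\}}$ for $n\in I_j$. Distinguishing $V_n\le j$ from $V_n>j$, we get
\[
\E[V_{n+1}\wedge j\mid\F_n]\le V_n\wedge j+\beta'\tg_{n+1}-\alpha'a_n\qquad\text{on }\{n\in I_j\}.
\]
The steps of $I_j$ have total length at most $2j$. Therefore $\E[\sum_{k\in I_j,\,k\ge n}a_k\mid\F_n]\le Cj$ for all $n$. By \eqref{kac}, $Y_j=\sum_{n\in I_j}a_n$ satisfies $\E Y_j^2\le Cj^2$. Lemma~\ref{lem-lln} with $k_j=j^2$ gives $\limsup j^{-2}\sum_{i\le j}Y_i\le C$. Together with \eqref{high}, this bounds the upper limit in \eqref{ui} by $C\varrho(R)$, which tends to $0$. The choice $\varrho=1/\phi$ gives tightness.
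\end{proof}

\subsection{Identification of the limit}

The next statement completes the proof of Theorem~\ref{thm-lyap}. The method is that of \cite{LP1}.

\begin{prop}\label{prop-id}
If $\chi\le\ell^{-4}$ and $T_n\to\infty$ a.s., then a.s.\ every weak limit of $(\nu_n)$ is invariant.
\end{prop}

\begin{proof}
Let $f\in C_c^\infty$. The jumps have length at most $1$, so only a compact set of starting points contributes to the increments of $f(X_n)$. By Lemma~\ref{lem-taylor},
\[
f(X_{n+1})-f(X_n)=\tg_{n+1}\bigl(\A f(X_n)+O(\gamma_{n+1}^{1/4})\bigr)+\Delta M_{n+1},
\]
where the martingale increment has conditional variance at most $C\tg_{n+1}$. Since $\sum\tg_n/T_n^2<\infty$, we have $M_n/T_n\to0$, so $\nu_n(\A f)\to0$. By separability, a.s.\ every weak limit $\mu$ satisfies $\mu(\A f)=0$ for all such $f$. As the martingale problem is well posed, Echeverr\'{\i}a's theorem \cite[Theorem 4.9.17]{EK} says that such a probability is invariant.
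\end{proof}

\section{Monotone and Hamiltonian dissipative systems}

\begin{assumption}\label{a-exp}
There is a $C^2$ function $V\ge1$ tending to $\infty$ at infinity such that, for some $\alpha>0$, $a\in(0,1]$ and $l\ge1$,
\begin{gather*}
\limsup_{|x|\to\infty}\frac{\A V}{V}\le-\alpha,\qquad |\sigma^*\nabla V|^2\le C_{V,\sigma}V^{2-a},\qquad \ell+|\nabla V|+\|D^2V\|\le CV^l,\\
\sup_{|y-x|\le V(x)^{-l}}\bigl\|\sigma(x)^*\bigl(D^2V(y)-D^2V(x)\bigr)\sigma(x)\bigr\|=o(V(x))\quad\text{as }|x|\to\infty .
\end{gather*}
\end{assumption}

The hypotheses of either main theorem of \cite{L} imply this assumption. Indeed, in both cases $\sigma(x)^*D^2V(y)\sigma(x)=O(V(x)^{1-a})$ uniformly in $y$, and $D^2V$ is bounded by a power of $V$. In the Hamiltonian case the latter follows from the two-sided condition on $\chi$. A bound $\|D^2V\|\le CV^l$ with $V\ge0$ gives $|\nabla V|^2\le2CV^{l+1}$, by following the direction $-\nabla V(x)$.

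\begin{thm}\label{thm-exp}
Suppose that Assumption~\ref{a-exp} and \eqref{weights} hold, that $\gamma_n=O(\log^{-j}n)$ for every $j$, and that $\chi\ge\zeta V^{-p}$ for some $\zeta,p>0$. Almost surely, either $|X_n|\to\infty$ or all of the following hold:
\begin{itemize}
\item $\tg_n=\gamma_n$ for all large $n$;
\item $\sup_n\nu_n^\eta(\exp(\lambda V^a))<\infty$ for every $\lambda<\lambda_*=2\alpha/(aC_{V,\sigma})$;
\item every weak limit of $(\nu_n^\eta)$ is invariant.
\end{itemize}
The first alternative has probability zero if $\chi\le\chi_1=V^{-24l}\wedge\ell^{-4}$. It also has probability zero under the hypotheses of either main theorem of \cite{L}.
\end{thm}

\begin{rem}
In the notation of \cite{L} one can take $C_{V,\sigma}\le C_VC_\sigma$, and then $\lambda_0/s<\lambda_0<\lambda_*$. The constant $\lambda_*$ is optimal. For $b(x)=-x$, $\sigma=\sqrt2\,I$ and $V=1+|x|^2$ it equals $1/2$, and $e^{V/2}$ is not integrable for the invariant law. In this example $\lambda_0<1/(2d)$.
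\end{rem}

\begin{proof}
Fix $0<\lambda<\lambda_*$ and let $W=\exp(\lambda V^a)$. As $|x|\to\infty$,
\[
\A W\le\lambda aV^aW\bigl(-\alpha+\tfrac12\lambda aC_{V,\sigma}+o(1)\bigr).
\]
For $h\le\chi_1(x)$, the ball in Lemma~\ref{lem-taylor} has radius $O(V^{-5l})$, and on it $V$ and $\nabla V$ vary by $O(V^{-4l})$. The first three derivatives of $v\mapsto e^{\lambda v^a}$ are $O(e^{\lambda v^a})$. Hence
\[
|\A_hW-\A W|\le CW+\lambda aV^{a-1}W\,o(V)=o(V^aW).
\]
Thus $\A_hW\le\beta'-W$ for $h\le\chi_1$. Theorem~\ref{thm-lyap} applies to $W$ with $\phi(v)=v$, for every step bound below $\chi_1$. Taking $\varrho(v)=v^{-\epsilon}$, it gives $\sup_n\nu_n(W^{1-\epsilon})<\infty$ for all $\epsilon>0$.

Now let $X$ be the untruncated scheme with the given $\chi$. Let $\Omega_0$ be the event that the first and third conclusions hold, as well as the second for all exponents below $\lambda$. Let $X'$ follow $X$ up to $n_0$, and then use truncated noise and the step bound $\chi\wedge\chi_1$. For $n\ge n_0$, the process $n^{-2}W(X_n')+\beta'\sum_{k>n}k^{-2}$ is a supermartingale, so
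\[
\P\bigl(\exists n\ge n_0:\ W(X_n')>n^2\mid\F_{n_0}\bigr)\le W(X_{n_0})n_0^{-2}+\beta'n_0^{-1}.
\]
For large $n$, $W(x)\le n^2$ implies $\gamma_{n+1}\le(\chi\wedge\chi_1)(x)$. So outside the above event, and if no truncation occurs, $X'=X$ and $\tg_n=\gamma_n$ for $n>n_0$. Consequently
\[
\P(\Omega_0\mid\F_{n_0})\ge1-W(X_{n_0})n_0^{-2}-o(1).
\]
The left side tends to $\one_{\Omega_0}$. Hence $\Omega_0$ holds a.s.\ on $\{\liminf|X_n|<\infty\}$, and we let $\lambda\uparrow\lambda_*$. In the two cases listed at the end of the statement, the empirical measures are a.s.\ tight, by Theorem~\ref{thm-lyap} and by \cite{L} respectively. This excludes $|X_n|\to\infty$.
\end{proof}

\section{Elliptic systems}

\begin{assumption}\label{a-ell}
The matrix $\Sigma(x)$ is invertible for every $x$, and \eqref{sde} has an invariant probability $\nu$.
\end{assumption}

The probability $\nu$ is then unique. Fix $\Lambda:\R^d\to[2,\infty)$ such that $1/\Lambda$ is $1$-Lipschitz,
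\[
\Lambda(x)\ge\max\bigl(|x|,\ |b(x)|,\ \|\Sigma(x)\|,\ \|\Sigma(x)^{-1}\|\bigr),
\]
and $b,\Sigma$ are $\Lambda(x)$-Lipschitz on the ball of centre $x$ and radius $1/\Lambda(x)$. Such a function always exists: take a locally bounded $\Lambda_0\ge2$ with the last two properties, and put $1/\Lambda(x)=\inf_y(1/\Lambda_0(y)+|x-y|)$. When all these local bounds are polynomial, a power of $2+|x|$ will do.

\begin{thm}\label{thm-ell}
Let Assumption~\ref{a-ell} hold, and let $N=20d+7$.
\begin{enumerate}
\item[(i)] If $\chi\le\Lambda^{-N}$, then $\nu_n$ converges weakly to $\nu$ a.s. Moreover $\nu_n(f)\to\nu(f)$ a.s.\ for every continuous $f$ such that $f^*(x)=\sup_{|y-x|\le\Lambda(x)^{-2}}|f(y)|$ is $\nu$-integrable.
\item[(ii)] If $\chi=\Lambda^{-N}$, the noise is Gaussian and $\Gamma_n=O(n\gamma_n)$, then for every Borel function $f:\R^d\to\R$ in $L^1(\nu)$,
\[
\nu_n(f)\longrightarrow\nu(f)\quad a.s.
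\]
\item[(iii)] If $\chi=\Lambda^{-N}$, $\gamma_n=O(n^{-p})$ and $\nu(\Lambda^{6+N/p})<\infty$ for some $p>0$, then a.s.\ $\tg_n=\gamma_n$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (ii) covers $\gamma_n=\gamma_1n^{-p}$ for all $0<p<1$. Some condition on the noise is needed there, since a discrete noise confines the scheme to a countable set.
\end{rem}

\subsection{Local charts and proof of the theorem}

Fix a small $\eps>0$, depending only on $d$, and put
\[
r=\eps\Lambda^{-3},\qquad \LL=r^2\A,\qquad \pi=r^{-2}\nu,\qquad h_n=\tg_{n+1}/r(X_n)^2 .
\]
If $g=r^2f$, then $\pi(g)=\nu(f)$ and $T_n\nu_n(f)=\sum_{k<n}h_kg(X_k)$. We call a sum of $h_n$ an \emph{$h$-time}.

The \emph{chart} at $x$ is the map $z\mapsto x+r(x)\Sigma(x)^{1/2}z$, $|z|\le30$. It is $\eps\Lambda(x)^{-5/2}$-Lipschitz. In this chart $\LL$ has drift $\hat b$ and diffusion matrix $\hat\Sigma=\hat\sigma\hat\sigma^*$, and one step of the scheme is $z\mapsto z+h\hat b(z)+\sqrt h\,\hat\sigma(z)\hat U$ with $h=h_n$. Let $\|\cdot\|_\Lip$ be the supremum plus the Lipschitz constant in the variable $z$. The properties of $\Lambda$ give
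\begin{equation}\label{chart}
\|\hat b\|_\Lip+\|\hat\Sigma-I\|_\Lip+\|\Lambda/\Lambda(x)-1\|_\Lip\le C\eps .
\end{equation}
So the distances in two overlapping charts agree up to a factor $1+C\eps$. Since $\tg_{n+1}\le\gamma_1^{1/N}\Lambda(X_n)^{1-N}$, there is a number $\delta$, tending to $0$ with $\gamma_1$, such that
\begin{equation}\label{small}
h_n^{1/4}\le\delta\Lambda(X_n)^{-5d},\quad\text{and all jumps have length at most $\delta$ in the charts.}
\end{equation}

Choose a maximal family of points $x_i$, $i\ge1$, whose chart balls of radius $1/4$ are disjoint. Let $O_i^\rho$ be the open chart ball of centre $x_i$ and radius $\rho$. The \emph{cells} $O_i=O_i^1$ cover $\R^d$. Write $i\sim j$ if $O_i^5\cap O_j^5\ne\emptyset$, in which case $O_j^5\subset O_i^{16}$. This graph is connected and has bounded degree. Comparing volumes, at most $CM^{9d/2}$ indices satisfy $\Lambda(x_i)\le M$. Hence
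\[
\delta_i=\delta\Lambda(x_i)^{-5d}\quad\text{satisfies}\quad\sum_i\delta_i\le C\delta .
\]

By \eqref{chart}, two classical estimates hold in the charts with uniform constants: Harnack's inequality $\sup u\le C\inf u$ for nonnegative solutions, and Schauder's interior $C^{2,1/2}$ estimate \cite[Theorems 8.20 and 6.2]{GT}. Since $\LL^*\pi=0$, Harnack's inequality also holds for the density of $\pi$ \cite[Sections 1.6--1.7]{BKRS}. This density thus varies by a bounded factor on each $O_i^{16}$. We put $\pi_i=\pi(O_i)$.

Call $g\ge0$ \emph{regular} if $\|g\|_{\Lip(O_i^3)}\le K\inf_{O_i^3}g$ for some $K$ and all $i$. Powers of $\Lambda$ are regular. So are sums, products, quotients and minima of positive regular functions, with controlled constants. All the regular functions used below admit a common $K$. The constants $C$ and the threshold for $\gamma_1$ may depend on it.

Let $\varphi_i=1\wedge(4-|z|)_+$ in the $i$th chart. If $t_i\ge0$ and $\sum t_i\pi_i<\infty$, define the \emph{envelope}
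\[
\hat t=\sum_j\varphi_j\sum_i\theta^{\operatorname{dist}(i,j)}t_i ,
\]
where $\operatorname{dist}$ is the graph distance and $\theta>0$ is a small constant. The degree is bounded and $\pi_j\le C\pi_i$ for $j\sim i$, so
\begin{equation}\label{env}
\hat t\text{ is regular},\qquad \hat t\ge t_i\text{ on }O_i^3,\qquad \pi(\hat t)\le C\sum_it_i\pi_i .
\end{equation}

Let $\xi$ be the diffusion with generator $\LL$, which is a time change of \eqref{sde}. For $c,g\ge0$ put
\[
G^cg(x)=\E_x\int_0^\infty e^{-\int_0^tc(\xi_s)ds}g(\xi_t)\,dt .
\]
Let $\kappa=\varphi_1$. Undoing the time change, \eqref{cycle} gives
\begin{equation}\label{cycle2}
\pi(\kappa\,G^\kappa g)\le\pi(g).
\end{equation}

The theorem rests on three lemmas, which are proved afterwards.

\begin{lem}\label{lem-comp}
Let $g$ and $q\le1$ be regular, let $c=\kappa+q$, and put $\Pi_n=\prod_{k<n}(1-h_kc(X_k))$. Then $G^cg$ is regular or identically infinite. If $\gamma_1$ is small, then for every starting point $x$,
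\[
\E\sum_{n\ge0}\Pi_nh_ng(X_n)\le2\,G^cg(x).
\]
The same bound holds for the scheme started at any later index.
\end{lem}

Using auxiliary independent coins, included in the filtration, declare $n+1$ a \emph{renewal} with probability $h_n\kappa(X_n)$. Let $n_1<n_2<\cdots$ be the renewals, so that $X_{n_k}\in O_1^5$. The $k$th \emph{cycle} is the set of indices $[n_k,n_{k+1})$. We put
\[
S_k(g)=\sum_{n_k\le n<n_{k+1}}h_ng(X_n),\qquad \E_k=\E[\,\cdot\mid\F_{n_k}].
\]

\begin{lem}\label{lem-reg}
Almost surely all $n_k$ are finite, and $k\le CT_{n_k}$ for large $k$. If $g$ is regular and $\pi(g)<\infty$, then a.s.\ $S_k(g)=o(k)$, $g(X_n)\le k$ throughout the $k$th cycle for large $k$, and
\begin{equation}\label{max}
\limsup_k\frac1k\sum_{j\le k}S_j(g)\le C\pi(g).
\end{equation}
\end{lem}

\begin{lem}\label{lem-rough}
Under the hypotheses of Theorem~\ref{thm-ell}(ii), \eqref{max} holds a.s.\ for every Borel $g:\R^d\to[0,\infty)$, with $C$ independent of $g$.
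\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-ell}]
By Lemma~\ref{lem-reg}, $T_n\to\infty$, and \eqref{max} for $g=r^2f$ implies
\begin{equation}\label{max2}
\limsup_n\nu_n(f)\le C\nu(f).
\end{equation}
Apply this to $f_R=(\Lambda/R)\wedge1$, which is regular uniformly in $R$. As $\nu(f_R)\to0$, the sequence $(\nu_n)$ is tight. Proposition~\ref{prop-id} gives weak convergence. If $f^*$ is integrable, the numbers $t_i=\sup_{O_i}r^2|f|$ satisfy $\sum t_i\pi_i\le C\nu(f^*)$. Applying \eqref{max2} to $r^{-2}\hat tf_R$ shows that $f$ is uniformly integrable for $(\nu_n)$. This proves (i).

For (ii), choose $f_j\in C_c$ converging to $f$ in $L^1(\nu)$. Apply (i) to $f_j$, and apply \eqref{max2} to $|f-f_j|$ by Lemma~\ref{lem-rough}.

For (iii), the function $g=\Lambda^{N/p}$ is regular and $\pi$-integrable. By Lemma~\ref{lem-reg}, $g(X_n)=O(T_n)=o(n)$. Hence $n^p\chi(X_n)\to\infty$.
\end{proof}

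\subsection{Comparison of potentials}

\begin{proof}[Proof of Lemma~\ref{lem-comp}]
We replace $q$ by $q+\lambda$ and $g$ by $g\wedge\lambda^{-1}$, and let $\lambda\downarrow0$ at the end by monotone convergence. No constant will depend on $\lambda$. So assume that $\lambda\le c\le3$ and that $g$ is bounded. Then $u=G^cg$ is a bounded classical solution of $\LL u=cu-g$. Let $c_i,g_i,u_i$ be the infima of $c,g,u$ on $O_i$.

\emph{Step 1: the local error.} The maximum principle, with the barrier $g_i(36-|z|^2)/C$, gives $u\ge g_i/C$ on $O_i^5$. By Harnack's inequality, $\sup_{O_i^4}u\le C(\inf_{O_i^4}u+g_i)\le C\inf_{O_i^4}u$. Schauder's estimate then shows that $u$ is regular. With derivatives taken in the $i$th chart, put
\[
D_i=\sup_{O_i}|\nabla u|,\qquad F_i=c_iu_i+g_i,\qquad E_i=\sum_{j\sim i}(D_j+F_j).
\]
Since $\|c\|_{\Lip(O_i^3)}\le C\sum_{j\sim i}c_j$, we have $\|cu-g\|_{\Lip(O_i^3)}\le CE_i$. Schauder's estimate for $u-u(x_i)$ and the operator $\LL$ gives
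\begin{equation}\label{schauder}
\|\nabla u\|_{C^{1,1/2}(O_i^2)}\le CE_i .
\end{equation}
For one step from $y$ to $y'$, of $h$-time $h$, write $Q\psi(y)=(1-hc(y))\E\psi(y')$. Taylor's formula gives $Qu=u-hg+O(h^{5/4}E_i)$ on $O_i$. By \eqref{small},
\begin{equation}\label{onestep}
Qu\le u-hg+he,\qquad e=C\sum_i\delta_iE_i\one_{O_i}.
\end{equation}
The function $e$ is bounded, because $E_i\le C\sup u$.

\emph{Step 2: summation.} We have $\sum h_n=\infty$ a.s. Indeed, the increments of $X_n$ have conditional mean and variance $O(h_n)$. On $\{\sum h_n<\infty\}$ the scheme therefore converges, so that $h_n\ge\gamma_{n+1}$ eventually, a contradiction. Thus $\Pi_n\to0$. The measure $m(f)=\E\sum_n\Pi_nh_nf(X_n)$ satisfies $m(c)=1$, so it is finite. For bounded $\psi\ge0$ and bounded $f$, telescoping gives
\begin{equation}\label{tele}
\psi-Q\psi\ge hf\ \Longrightarrow\ m(f)\le\psi(x),\qquad\quad \psi-Q\psi\le hf\ \Longrightarrow\ m(f)\ge0,
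\end{equation}
where the premises are required for every step that the scheme can make. Put $m_i=m(O_i)$ and $M=u(x)+m(e)<\infty$. By \eqref{onestep}, $m(g)\le M$. It remains to show that $m(e)\le M/2$.

\emph{Step 3: a Harnack inequality for $m$.} In the $i$th chart, let $|y|\le1$ and $0<\rho\le1$. Put $\psi_0(z)=e^{-L|z-y|^2}-e^{-400L}$. If $L=L(\rho)$ is large, $\LL\psi_0-c\psi_0$ is bounded below by a positive constant on $\rho\le|z-y|\le20$. Let $\psi$ be the positive part of $\psi_0$, extended by zero. We have $Q\psi\ge Q\psi_0$ on $|z-y|<20$, and $Q\psi\ge0=\psi$ elsewhere. So, for small $\delta$,
\[
\psi-Q\psi\le h\bigl(C_\rho\one_{\{|z-y|<\rho\}}-C_\rho^{-1}\one_{\{|z-y|<20\}}\bigr).
\]
By \eqref{tele},
\begin{equation}\label{harn}
m(|z-y|<20)\le C_\rho^2\,m(|z-y|<\rho).
\end{equation}
In particular, $m_j\le Cm_i$ for $j\sim i$.

\emph{Step 4: concave functions of $u$.} Let $\Phi$ be concave, nondecreasing and $1$-Lipschitz on $[0,\infty)$, with $\Phi(0)=0$ and right derivative $\Phi'$. Let $u,u'$ denote the values of $u$ before and after a step, and put $\Delta=\Phi(u)+\Phi'(u)(u'-u)-\Phi(u')\ge0$. By \eqref{onestep},
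\begin{equation}\label{conc}
\Phi(u)-Q\Phi(u)\ge hc\bigl(\Phi(u)-u\Phi'(u)\bigr)+(1-hc)\E\Delta-he .
\end{equation}
The first two terms on the right are nonnegative everywhere. For $\Phi(t)=t\wedge u_i$, the first is at least $hc_iu_i$ on $O_i$. Then \eqref{tele} gives $m_ic_iu_i\le M$, and so
\begin{equation}\label{mF}
m_iF_i\le2M .
\end{equation}

Now fix $A\ge1$ and suppose that $0<E_i\le AD_i$. By \eqref{schauder}, $|\nabla u|\ge D_i/2$ on a ball $O'$ of radius $\rho(A)\le1/2$ centred in the closure of $O_i$. Also, $u(O_i^2)$ lies in an interval $I\subset[0,\infty)$ of length $CAD_i$. Let $\Phi'$ decrease linearly from $1$ to $0$ across $I$. For a step starting in $O'$, and for $\delta$ small in terms of $A$,
\[
\E\Delta=\frac{\E(u'-u)^2}{2|I|}\ge\frac{hD_i^2}{16|I|}\ge\frac{hD_i}{CA}.
\]
By \eqref{conc} and \eqref{tele}, $m(O')D_i\le CAM$. With \eqref{harn} we obtain
\begin{equation}\label{mD}
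m_iD_i\le C_AM\qquad\text{whenever }E_i\le AD_i .
\end{equation}

\emph{Step 5: absorption.} The numbers $\delta_im_i$ are comparable for neighbouring cells, with a constant independent of $A$. If \eqref{mD} does not apply to $i$, then $D_i<E_i/A$. Using \eqref{mF} as well, we find
\[
\sum_i\delta_im_iE_i\le C_1\sum_i\delta_im_i(D_i+F_i)\le C_1(C_A+2)M\sum_i\delta_i+\frac{C_1}A\sum_i\delta_im_iE_i .
\]
The left side is finite. Choosing $A=2C_1$ gives $m(e)\le C\delta M$, which is at most $M/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-reg}]
Let $\zeta$ be the lifetime of $\xi$ killed at rate $\kappa$. By \eqref{cycle2} and Lemma~\ref{lem-comp}, $G^\kappa(r^2)$ is finite everywhere. So the lifetime is finite in the original clock. As \eqref{sde} does not explode, $\zeta<\infty$ a.s. Take $c=\kappa+\lambda$ in the preceding proof. From any point $x$ and any index, a renewal occurs with probability at least
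\[
m(\kappa)=1-m(\lambda)\ge1-2\E_x[1-e^{-\lambda\zeta}].
\]
This tends to $1$ as $\lambda\to0$, so all $n_k$ are finite. By L\'evy's lemma, $k\sim\sum_{n<n_k}h_n\kappa(X_n)\le CT_{n_k}$.

A regular function $u$ satisfies $\sup_{O_1^5}u\le C\pi(\kappa u)$. Lemma~\ref{lem-comp} and \eqref{cycle2} therefore give
\begin{equation}\label{first}
\E_kS_k(g)\le C\pi(g).
\end{equation}
We also need a second order version. For regular $g_1,g_2$ and $q\le1$, and $c=\kappa+q$,
\begin{equation}\label{second}
\E_k\sum_{n_k\le n\le n'<n_{k+1}}h_ng_1(X_n)\,h_{n'}g_2(X_{n'})\,\one\Bigl\{\sum_{n_k\le l<n'}h_lq(X_l)\le4\Bigr\}\le C\pi\bigl(\kappa\,G^c(g_1G^cg_2)\bigr).
\end{equation}
To see this, bound the indicator by $C\prod_l(1-2h_lq(X_l))$ and integrate out the coins. Then use $(1-h\kappa)(1-2hq)\le1-hc$ and apply Lemma~\ref{lem-comp} twice.

Doob's inequality and \eqref{chart} give a constant $t_0\in(0,1)$ with the following property.
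\begin{itemize}
\item[(S)] From a stopping time at which it lies in $O_i^2$, the scheme spends an $h$-time at least $t_0$ before leaving $O_i^3$ and before the next renewal, with conditional probability at least $1/2$.
\end{itemize}

Take $g_1=g_2=q=(g/k)\wedge1$ in \eqref{second}. The double sum is at least $(S_k(q)\wedge1)^2/2$. Writing $Z_q=\int_0^\zeta q(\xi_t)dt$, and likewise $Z_g$, we have
\[
G^c(qG^cq)(x)=\E_x\bigl[1-(1+Z_q)e^{-Z_q}\bigr]\le\E_x\bigl[((Z_g/k)\wedge1)^2\bigr].
\]
Moreover
\begin{equation}\label{sumk}
\sum_{k\ge1}((t/k)\wedge1)^2\le2t\qquad(t\ge0).
\end{equation}
Hence $\sum_k\E_k(S_k((g/k)\wedge1)\wedge1)^2\le C\pi(\kappa G^\kappa g)<\infty$.

If $g(X_n)>k$ somewhere in the $k$th cycle, then by (S) and regularity, $S_k(q)\ge1/C$ with conditional probability at least $1/2$. These events therefore have summable probabilities. Outside them, $S_k(q)=S_k(g)/k$. So Lemma~\ref{lem-lln} applies to $S_k(g)$, and \eqref{first} completes the proof.
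\end{proof}

\subsection{Integrable test functions}

In this subsection the hypotheses of Theorem~\ref{thm-ell}(ii) hold, and constants may depend on $(\gamma_n)$. The bound $\Gamma_n\le Cn\gamma_n$ gives $n\gamma_n\le\Gamma_{2n}\le2Cn\gamma_{2n}$ and $\Gamma_n/\Gamma_{n-1}\ge1+1/(Cn)$. Hence, for some $\epsilon>0$,
\begin{equation}\label{doubling}
\gamma_{2n}\ge\gamma_n/C,\qquad \gamma_n\ge n^{\epsilon-1}/C .
\end{equation}

Let $g\ge0$ with $\pi(g)<\infty$. Let $f_i$ be the function $g\one_{O_i}$ read in the $i$th chart and extended by zero, and put $t_i=\int f_i\,dz$. By Harnack's inequality for $\pi$, $\sum t_i\pi_i\le C\pi(g)$. Let $Z_i$ be the integral of $f_i$ along a standard Brownian motion killed at rate $1$, which starts from $z$ under $\E_z$. Define
\[
\Psi_i(k,h)=\int\E_z\Bigl[\Bigl(\frac{Z_i}k\wedge1\Bigr)^2\Bigr]dz+\frac1h\int\Bigl(\frac{hf_i}k\wedge1\Bigr)^2dz,\qquad
\bar h_i(n)=\frac{2(\gamma_n\wedge\chi(x_i))}{r(x_i)^2}.
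\]
For every nonincreasing positive sequence $(a_k)$,
\begin{equation}\label{sumpsi}
\sum_k\Psi_i(k,a_k)\le5t_i .
\end{equation}
Indeed, the first terms contribute at most $2t_i$, by \eqref{sumk}. For the second terms, fix a value $t$ of $f_i$, and let $k_0\ge0$ be the number of indices $k$ with $a_kt\ge k$. Then $\sum_{k\le k_0}1/a_k\le t$ and $\sum_{k>k_0}a_kt^2/k^2\le2t$.

\begin{lem}\label{lem-local}
Suppose that $X_s\in O_i^2\setminus O_i^{3/2}$. Let $\tau$ be the first $n>s$ at which $X_n\notin O_i^3$, or $n=2s$, or $U_n$ is truncated. Then $Y=\sum_{s<n<\tau}h_n(g\one_{O_i})(X_n)$ satisfies, for all $k\ge1$,
\[
\E[Y\mid\F_s]\le Ct_i,\qquad \E[((Y/k)\wedge1)^2\mid\F_s]\le C\Psi_i(k,\bar h_i(s)).
\]
\end{lem}

\begin{proof}
We work in the $i$th chart, where the scheme is denoted by $z_n$. By monotone convergence we may assume that $f_i$ is bounded. Put $\bar h=\bar h_i(s)$, so that $\bar h/C\le h_n\le\bar h$ for $s\le n<\tau$. Let $\mathsf R=(1-\frac12\Delta)^{-1}$ be the Brownian resolvent.

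\emph{Step 1: a supersolution.} For $|y|,|z|\le3$, let $p_t$ be the density of $\mathcal N(0,t\hat\Sigma(y))$ at $z-y$. For a constant $L\ge2$, put
\[
K_y(z)=\int_0^Lw(t)p_t\,dt,\qquad w(t)=1+t^{1/4}+\Bigl(\frac t{4\bar h}\wedge1\Bigr).
\]
On this set $K_y(z)$ is comparable to the kernel of $\mathsf R$. Let $z'$ be the result of an untruncated Gaussian step from $z$, of $h$-time $h\in[\bar h/C,\bar h]$. Averaging $p_t$ over $z'$ gives the centered Gaussian density with covariance $t\hat\Sigma(y)+h\hat\Sigma(z)$, evaluated at $z+h\hat b(z)-y$.

We interpolate linearly between these parameters and those of $p_{t+h}$, and use $\|\hat\Sigma(z)-\hat\Sigma(y)\|\le C\eps|z-y|$ and $|\hat b|\le C\eps$. The usual bounds on the first two derivatives of a Gaussian density show that the average is at most $p_{t+h}+C\eps h(t+h)^{-1/2}p_{2(t+h)}$. Since $w$ is concave, $w(t-h)\le w(t)-hw'(t)$. Setting $I=\int_h^Lw'(t)p_t\,dt$, we obtain
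\[
\E K_y(z')\le K_y(z)-hI+Ch\,w(L)L^{-d/2}+C\eps h\,w(L)\int_{2h}^{2L+2}t^{-1/2}p_t\,dt .
\]
Here $I\ge\frac14\int_h^Lt^{-3/4}p_t\,dt\ge1/C$ and $w(L)\le2+L^{1/4}$. We choose first $L$ large and then $\eps$ small, both depending only on $d$, so that the last two terms add up to at most $hI/2$. Finally $I\ge(4\bar h)^{-1}\int_{3\bar h}^{4\bar h}p_t\,dt\ge p_{3\bar h}/C$, and the density $p(z,y)$ of $z'$ is at most $Cp_{3\bar h}$. Therefore
\[
\E K_y(z')\le K_y(z)-\bar h\,p(z,y)/C .
\]
Let $F\ge0$ be bounded and supported in the unit ball. Then $\one_{\{n<\tau\}}\int K_y(z_n)F(y)\,dy$ is a supermartingale, and
\begin{equation}\label{green}
\E\Bigl[\sum_{n<n'<\tau}\bar hF(z_{n'})\Bigm|\F_n\Bigr]\le C\,\mathsf RF(z_n)\qquad\text{on }\{s\le n<\tau\}.
\end{equation}
Since $|z_s|\ge3/2$, we have $\mathsf RF(z_s)\le C\int F$. This proves the first bound.

\emph{Step 2: an exceptional set.} Put $\omega(z)=\E_z[1-e^{-Z_i/k}]$ and $\mu=(1-\omega)f_i/k$. The Feynman--Kac formula gives $\omega=\mathsf R\mu$. The operator $\mathsf R'=(1+f_i/k-\frac12\Delta)^{-1}$ is symmetric and satisfies
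\[
\mathsf R'1=1-\omega,\qquad \mathsf R'(\omega f_i/k)(z)=\E_z\bigl[1-(1+Z_i/k)e^{-Z_i/k}\bigr].
\]
Consequently
\[
\int\omega\mu=\int\mathsf R'(\omega f_i/k)\le\Psi,\qquad\text{where }\Psi=\Psi_i(k,\bar h).
\]
By the complete maximum principle, a potential $\mathsf RF$ that is at most $1/4$ on $\{F>0\}$ is at most $1/4$ everywhere. We apply this to $F=\mu\one_{\{\omega\le1/4\}}$. It shows that $\mu'=\mu\one_{\{\omega>1/4\}}$ has $\mathsf R\mu'\ge1/4$ on $\{\omega>1/2\}$. Also $\int\mu'\le4\Psi$. The supermartingale of Step 1 with $F=\mu'$ now shows that $z_n$ visits $\{\omega>1/2\}$ before $\tau$ with probability at most $C\Psi$. By \eqref{green}, the same bound holds for the set $\{\bar hf_i>k\}$.

Outside these two events, $Y/k\le Y'=\sum_{s<n<\tau}\bar hF(z_n)$, where now $F=(f_i/k)\one_{\{\omega\le1/2,\ \bar hf_i\le k\}}$. Note that $F\le2\mu$. Expanding the square and using \eqref{green},
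\[
\E[Y'^2\mid\F_s]\le C\bar h\int F^2+C\int F\,\mathsf RF\le C\Psi+C\int\mu\omega\le C\Psi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-rough}]
The cells split into a bounded number of classes of pairwise nonadjacent cells. It suffices to bound the contribution of $\sum g\one_{O_i}$ over one class. A \emph{visit} begins when the scheme enters one of the sets $O_i^2$ of the class, and ends when it next leaves $O_i^3$. We discard the first visit and those beginning before $n_1$. Let the $v$th remaining visit concern the cell $i_v$ and begin at the index $s_v$, in the cycle $k_v$. Let $Y_v$ be the corresponding variable of Lemma~\ref{lem-local}, and let $\G_v=\F_{s_v}$.

\emph{Step 1: growth of the scheme.} Let $M$ be a large power of $2$. When $\Lambda(X_n)$ first reaches $M$, it is at most $5M/4$. On the Euclidean ball of radius $1/(4M)$ around that point, $M/2<\Lambda<2M$. There the increments of the scheme have conditional mean and variance $O(M^{1-N})$. By Doob's inequality, the scheme leaves this ball within $M^{N-5}$ steps with probability $O(M^{-2})$. By the Borel--Cantelli lemma, $\Lambda(X_n)^{N-5}=O(n)$ a.s.

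Put $J=r^2/\chi=\eps^2\Lambda^{N-6}$, so that $h_nJ(X_n)\le1$. Using \eqref{doubling} and decreasing $\epsilon$, we get a.s.\ for large $n$
\[
J(X_n)\le n^{1-\epsilon},\qquad h_n\ge n^{\epsilon-1}.
\]
The test function $|z|^2$ shows that the remaining $h$-time of a visit always has bounded conditional mean. By \eqref{kac} it has an exponential tail. So a.s.\ the $v$th visit lasts an $h$-time $O(\log v)=O(\log s_v)$, and for large $v$ it ends before the index $2s_v$. Only finitely many truncations occur. Hence, for large $v$, $Y_v$ is the whole contribution of the $v$th visit.

\emph{Step 2: types of visits.} The step $\gamma_n$ may drop considerably during one cycle, so we must locate $s_v$ before we can use \eqref{sumpsi}. Put $q_j=J/(2^j+J)$. The functions $q_j$ and
\[
q_j-q_{j+1}=\frac{2^jJ}{(2^j+J)(2^{j+1}+J)}
\]
are regular uniformly in $j$. A visit beginning at $s$ in the $k$th cycle has \emph{type $0$} if $s\le4n_k$. It has \emph{type $j\ge1$} if
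\[
2^j\le s<2^{j+1}\qquad\text{and}\qquad\sum_{n_k\le n<s}h_n(q_j-q_{j+1})(X_n)\ge\frac1{24}.
\]
All but finitely many visits have a type. Indeed, suppose that $s>4n_k$ and $2^j\le s<2^{j+1}$. By Lemma~\ref{lem-reg}, the number of $n\in[n_k,s)$ with $\tg_{n+1}=\gamma_{n+1}$ is at most
\[
S_k(r^2)/\gamma_s=o(k/\gamma_s)=o(\Gamma_s/\gamma_s)=o(s).
\]
So for large $k$, at least $s/2$ indices in $[n_k,s)$ satisfy $h_nJ(X_n)=1$ and $J(X_n)\le2^{j+1}$. Each of them contributes at least $2^{-j}/12$ to the sum.

Let $g^i$ be the envelope of the sequence equal to $1$ at $i$ and $0$ elsewhere. By (S), \eqref{env} and \eqref{first}, the number of visits to $i$ that begin in the $k$th cycle has $\E_k$-mean at most $C\pi_i$.

At the beginning of a visit of type $j\ge1$, we have $\sum_{n<s}h_nq_j(X_n)\le2^{-j}s\le2$. We can thus apply (S) and \eqref{second} with $q=q_j$, $g_1=q_j-q_{j+1}$ and $g_2=g^i$. Write $G_j=G^{\kappa+q_j}$, so that $G_j\le G_{j+1}\le G^\kappa$. The $\E_k$-mean number of such visits to $i$ is at most $C\pi_{ij}$, where
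\[
\pi_{ij}=\pi\bigl(\kappa\,G_j((q_j-q_{j+1})G_{j+1}g^i)\bigr)=\pi\bigl(\kappa\,(G_{j+1}g^i-G_jg^i)\bigr)
\]
by the resolvent identity. The sum over $j$ telescopes, and \eqref{cycle2} gives $\sum_j\pi_{ij}\le C\pi_i$.

\emph{Step 3: summation.} By \eqref{doubling}, $\bar h_i(s)$ is comparable to $\bar h_i(n_k)$ for type $0$, and to $\bar h_i(2^j)$ for type $j\ge1$. Also, $\Psi_i(k,h)$ changes by a bounded factor when $h$ does. So the sum of $\Psi_{i_v}(k_v,\bar h_{i_v}(s_v))$ over the visits that have a type has expectation at most
\[
C\sum_i\Bigl(\pi_i\,\E\sum_k\Psi_i(k,\bar h_i(n_k))+\sum_j\pi_{ij}\sum_k\Psi_i(k,\bar h_i(2^j))\Bigr)\le C\sum_i\pi_it_i<\infty,
\]
by \eqref{sumpsi}. Lemmas \ref{lem-local} and \ref{lem-lln} yield
\[
\sum_{w\le v}Y_w\le C\sum_{w\le v}t_{i_w}+o(k_v).
\]

Similarly, \eqref{sumk} gives $\E\sum_v((t_{i_v}/k_v)\wedge1)^2\le C\sum_i\pi_it_i<\infty$. In particular $t_{i_v}=o(k_v)$. Let $Y_v'=t_{i_v}$ if the $v$th visit lasts an $h$-time at least $t_0$, and $Y_v'=0$ otherwise. By (S), Lemma~\ref{lem-lln} and \eqref{env},
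\[
\sum_{w\le v}t_{i_w}\le2\sum_{w<v}Y_w'+o(k_v)\le\frac2{t_0}\sum_{n<s_v}h_n\hat t(X_n)+o(k_v).
\]
By Lemma~\ref{lem-reg} applied to $\hat t$, this is at most $C\pi(g)k_v+o(k_v)$. Taking the last $v$ with $k_v\le k$ gives \eqref{max}.
\end{proof}

\section{Hypoelliptic systems}

\begin{assumption}\label{a-hypo}
The coefficients are smooth, and $\partial_t-\A$ satisfies H\"ormander's bracket condition everywhere. The transition density $p_1(x,y)$ at time $1$ is continuous and positive. There is an invariant probability $\nu$, necessarily unique.
\end{assumption}

The standard example is the Langevin system $dq=p\,dt$, $dp=-(\nabla H(q)+p)\,dt+\sqrt2\,dB$, where $H$ is any smooth potential, bounded below, with $e^{-H}$ integrable.

\begin{thm}\label{thm-hypo}
Under Assumption~\ref{a-hypo} there is a continuous $\chi_0>0$ such that, for every $\chi\le\chi_0$, $\nu_n$ converges weakly to $\nu$ a.s.
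\end{thm}

\begin{proof}
We use H\"ormander's theorem \cite{H}: for smooth $c$, distributional solutions of $(\partial_t-\A+c)v=f$ are smooth wherever $f$ is. By the closed graph theorem, if $f=0$ on an open set, then the $C^3$ norm of $v$ on a compact subset is at most a constant times its $L^1$ norm on that open set. The Feynman--Kac functions below are distributional solutions of the stated equations. We start from $\chi_0=\ell^{-4}$ and decrease it three times, using Lemma~\ref{lem-taylor}. Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.

\emph{Step 1: non-explosion.} Let $q>0$ be smooth. Let $\zeta_R$ be the lifetime of the diffusion killed at rate $q_R(x)=q(x)\vartheta(|x|-R-1)$, and put $u_R(x)=\E_xe^{-\zeta_R}$. If $q$ is large enough, then $u_R\ge1/2$ on $\{|x|\ge R+2\}$ for all $R\ge1$. Moreover $\A u_R=u_R-q_R(1-u_R)\le u_R$. As the diffusion does not explode, $u_R\to0$ pointwise, hence in $C^3_{\mathrm{loc}}$. For a sparse sequence $(R_j)$, the function $V=1+\sum_ju_{R_j}$ is therefore $C^2$, tends to $\infty$, and satisfies $\A V\le V$.

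We require $\A_hV\le2V$ for $h\le\chi_0$. Then $e^{-2T_n}V(X_n)$ is a supermartingale, and $T_n\to\infty$ as in Section 4.

\emph{Step 2: occupation of a cycle.} Let $\kappa$ be smooth with $\one_{\{|x|\le1\}}\le\kappa\le\one_{\{|x|\le2\}}$. Let $\zeta$ be the lifetime of the diffusion killed at rate $\kappa$. Declare $n+1$ a renewal with probability $\tg_{n+1}\kappa(X_n)$.

For a compact set $K$, the positivity of $p_1$ gives $\inf_K\P_x(\zeta\le2)>0$. So the mean time spent in $K$ before $\zeta$ is bounded on $\R^d$. Hence there is a smooth $\varphi>0$ such that $u(x)=\E_x\int_0^\zeta\varphi(x_t)dt\le1$. This function solves $(\A-\kappa)u=-\varphi$. We require $(1-h\kappa)(u+h\A_hu)\le u-h\varphi/2$ for $h\le\chi_0$. Then, from any point and any index,
\begin{equation}\label{occ}
\E\sum_{n\text{ before the next renewal}}\tg_{n+1}\varphi(X_n)\le2 .
\end{equation}

\emph{Step 3: length of a cycle.} Let $\Theta(t)=\int\kappa(x)\P_x(\zeta>t)\,\nu(dx)\in(0,1]$. By \eqref{cycle}, $\int_0^\infty\Theta\le1$. Since $\kappa\le1$, the Markov property gives
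\[
\Theta(t+1)\ge\Theta(t)/e,\qquad \P_x(\zeta>t+1)\ge e^{-1}\int p_1(x,y)\P_y(\zeta>t)\,dy .
\]
Hence $\int_K\P_y(\zeta>t)\,dy\le C_K\Theta(t)$ for every compact $K$.

The function $v(t,x)=\E_x\vartheta(\zeta-t)$ solves $\partial_tv=(\A-\kappa)v+\kappa\vartheta(-t)$ on $\R\times\R^d$. It equals $1$ for $t\le0$, and it is at most $\P_x(\zeta>t-1)$. So for $t\ge0$, its derivatives of order at most $3$ on $[t-1,t]\times\{|y-x|\le1\}$ are bounded by $C(x)\Theta(t)$, with $C(\cdot)$ locally bounded. We can therefore require that, for all $t\ge0$ and $h\le\chi_0(x)$,
\[
(1-h\kappa(x))\,\E v(t-h,x^h)+h\kappa(x)\vartheta(h-t)\le v(t,x)+\tfrac18h\varphi(x)\Theta(t).
\]

Start the scheme from $x$ at any index, and let $L$ be the time until the next renewal. Sum the last inequality along the scheme, stopping at the renewal or when the elapsed time reaches $t$. Split the error terms according to whether the elapsed time exceeds $t/2$, and apply \eqref{occ} to each part. This gives
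\[
\P(L\ge t)\le C(x)\Theta(t)+\tfrac14\Theta(t/2)+\tfrac14\P(L\ge t/2).
\]
Letting $t\to\infty$ shows that $L<\infty$ a.s. Let $\bar\Theta(t)$ be the supremum of $\P(L\ge t)$ over $|x|\le3$ and over all starting indices. Then $\int_0^t\bar\Theta\le C+\frac12\int_0^t\bar\Theta$, so $\bar\Theta$ is integrable.

\emph{Step 4: tightness.} Let $Y_k$ be the duration of the $k$th cycle if this cycle leaves $\{|x|\le R\}$, and $Y_k=0$ otherwise. Then
\[
\sum_k\E_k((Y_k/k)\wedge1)^2\le\sum_kk^{-2}\int_0^k2t\bar\Theta(t)\,dt<\infty .
\]
By Step 1, for every $t$ the conditional probability of leaving is at most $\bar\Theta(t)+Ce^{2t}/\inf_{|x|>R}V$. It therefore tends to $0$ as $R\to\infty$, uniformly in $k$. So does $\E_kY_k$, because $\bar\Theta$ is integrable. By L\'evy's lemma, $k\le2T_{n_k}$ eventually. Lemma~\ref{lem-lln} now gives tightness, and Proposition~\ref{prop-id} concludes.
\end{proof}

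\section{A counterexample}

The last theorem shows that the integral test of Assumption~\ref{a-lyap} is sharp, and that the nondegeneracy in Theorem~\ref{thm-hypo} cannot be replaced by uniqueness of $\nu$ within the class of locally Lipschitz equations. It applies to $\phi(v)=1+\frac12\log v$, whereas Theorem~\ref{thm-lyap} applies to $\phi(v)=(1+\log v)^{1+\epsilon}$.

\begin{thm}\label{thm-counter}
Let $\phi$ be nondecreasing on $[1,\infty)$, with $\phi(1)=1$, with $\phi(v)/\sqrt v$ nonincreasing, and with $\int_1^\infty dv/(v\phi(v))=\infty$. There is an equation \eqref{sde} on $\R^2$ with the following properties.
\begin{itemize}
\item It has a unique invariant probability, and $\A V\le\beta-\phi(V)$ for some $C^2$ function $V\ge1$ tending to $\infty$.
\item For some starting point and some continuous $\chi_0>0$, the sequence $(\nu_n)$ is a.s.\ not tight, for every $\chi\le\chi_0$ and every admissible $(\gamma_n)$.
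\end{itemize}
\end{thm}

\begin{proof}
The function $\psi(v)=v/\phi(v)$ is locally Lipschitz and satisfies $\psi(\lambda v)\ge\sqrt\lambda\,\psi(v)$ for $\lambda\ge1$. Let $v=v(x)\ge1$ be smooth and even on $\R$, with $v(x)=|x|$ for $|x|\ge2$. Start from $(0,1)$ the system
\begin{gather*}
dx_t=-v'(x_t)\phi(v(x_t))\,dt+\sigma(x_t,y_t)\,dB_t,\qquad dy_t=-y_t\,dt,\\
\sigma^2=\phi(v)(v+2v^3\iota),\qquad \iota=1\wedge\bigl(2-|y|e^{\psi(v)}\bigr)_+ .
\end{gather*}
Since $\phi(v+y^2)\le\phi(v)+y^2$, the function $V=v(x)+y^2$ is as required. Invariant probabilities live on $\{y=0\}$. There $x_t$ is a nondegenerate diffusion with finite speed measure. So there is exactly one invariant probability $\nu$, and its $x$-marginal has a positive density.

For $|x|\ge2$ we have $\A(|x|+1/|x|)\ge(2\iota-1)\phi$ and $\A x^4\ge2|x|^3\phi$, where $\phi=\phi(|x|)$. For large $L$, $\A e^{Lx}$ is bounded below by a positive constant on $\{|x|\le4\}$. By Lemma~\ref{lem-taylor}, we can choose $\chi_0\le(2\ell)^{-4}$ so that the following hold for $h\le\chi_0$:
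\begin{itemize}
\item $\A_hV\le\beta+1-\phi(V)$, and $\A_he^{Lx}\ge1/C$ on $\{|x|\le4\}$;
\item on $\{|x|\ge3\}$, $\A_h(|x|+1/|x|)\ge(2\iota-\frac32)\phi$, $\A_hx^4\ge\frac32|x|^3\phi$ and $|\A_hx|\le2\phi$.
\end{itemize}
We truncate the noise from some index on, as in Section 3, but keep the original clock $T_n$. As in Section 4, $T_n\to\infty$. The second coordinate of $X_n$ lies between $e^{-2T_n}$ and $e^{-T_n}$. Along the scheme, therefore,
\begin{equation}\label{trap}
\iota=1\ \text{ if }\psi(v)\le T_n,\qquad \iota=0\ \text{ if }\psi(v)\ge2T_n+1 .
\end{equation}

Let $\Omega_0$ be the event that $(\nu_n)$ is tight. By Proposition~\ref{prop-id}, a.s.\ on $\Omega_0$,
\begin{equation}\label{frac}
\nu_n(|x|\le1)\longrightarrow\nu(|x|\le1)>0 .
\end{equation}
Let $\tau_j$ be the end of the $j$th crossing from $\{|x|\le1\}$ to $\{|x|\ge4\}$. By the bound on $\A_he^{Lx}$ and by \eqref{kac}, the durations of these crossings have bounded conditional second moments. By Lemma~\ref{lem-lln}, the time spent in $\{|x|\le1\}$ before $\tau_j$ is $O(j)$. Hence on $\Omega_0$ all $\tau_j$ are finite and $T_{\tau_j}=O(j)$.

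Condition on $\F_{\tau_j}$, with $t=T_{\tau_j}$ large, and put $R=\psi^{-1}(t)$. By \eqref{trap}, $u=|x|+1/|x|+x^4/R^3$ is a submartingale along the scheme as long as $|x|\ge3$. Stop it when $|x|<3$, or $|x|\ge200R$, or $T_n\ge2t$. It starts above $17/4$, it stays below $CR$, and in the first case it ends below $4$. So one of the other two cases occurs with probability at least $1/(CR)$.

Up to time $3t$ we have $\iota=0$ on $\{|x|\ge64R\}$, because $\psi(64R)\ge8t$. On $\{100R\le|x|\le300R\}$ the drift is then $O(R/t)$, and $\sigma^2=O(R^2/t)$. By Doob's inequality, a scheme that reaches $200R$ before time $2t$ stays in this set for a time $t/C$ with probability at least $1/2$. Altogether, the scheme avoids $\{|x|\le1\}$ during $[t,t+t/C]$ with conditional probability at least $1/(C\psi^{-1}(t))$.

Since $\psi'(R)\ge\psi(R)/(2R)$ almost everywhere,
\[
\int^\infty\frac{dt}{\psi^{-1}(t)}=\int^\infty\frac{\psi'(R)}R\,dR\ge\frac12\int^\infty\frac{dR}{R\phi(R)}=\infty .
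\]
As $T_{\tau_j}=O(j)$, L\'evy's lemma shows that such long absences occur infinitely often, a.s.\ on $\Omega_0$. This contradicts \eqref{frac}. Hence $\P(\Omega_0)=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BMW} J. Bao, M. B. Majka, J. Wang, Geometric ergodicity of modified Euler schemes for SDEs with super-linearity, arXiv:2412.19377.
\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner, S. V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, AMS, 2015.
\bibitem{Br} C.-E. Br\'ehier, Approximation of the invariant distribution for a class of ergodic SDEs with one-sided Lipschitz continuous drift coefficient using an explicit tamed Euler scheme, arXiv:2010.00512.
\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FG} W. Fang, M. B. Giles, Adaptive Euler--Maruyama method for SDEs with non-globally Lipschitz drift: Part II, infinite time interval, arXiv:1703.06743.
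\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HH} P. Hall, C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{H} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.
\bibitem{JM} T. Johnston, P. Monmarch\'e, A Lyapunov-tamed Euler method for singular SDEs, arXiv:2601.16878.
\bibitem{LMS} H. Lamba, J. C. Mattingly, A. M. Stuart, An adaptive Euler--Maruyama scheme for SDEs: convergence and stability, \emph{IMA J. Numer. Anal.} 27 (2007), 479--506.
\bibitem{LP1} D. Lamberton, G. Pag\`es, Recursive computation of the invariant distribution of a diffusion, \emph{Bernoulli} 8 (2002), 367--405.
\bibitem{LP2} D. Lamberton, G. Pag\`es, Recursive computation of the invariant distribution of a diffusion: the case of a weakly mean reverting drift, \emph{Stoch. Dyn.} 3 (2003), 435--451.
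\bibitem{L} V. Lemaire, An adaptive scheme for the approximation of dissipative systems, \emph{Stochastic Process. Appl.} 117 (2007), 1491--1518; arXiv:math/0502317.
\bibitem{MSH} J. C. Mattingly, A. M. Stuart, D. J. Higham, Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise, \emph{Stochastic Process. Appl.} 101 (2002), 185--232.
\bibitem{N} J. Neveu, Potentiel markovien r\'ecurrent des cha\^{\i}nes de Harris, \emph{Ann. Inst. Fourier} 22 (1972), 85--130.
\bibitem{OC} C. A. O'Cinneide, Entrywise perturbation theory and error analysis for Markov chains, \emph{Numer. Math.} 65 (1993), 109--120.
\bibitem{PR} G. Pag\`es, C. Rey, Recursive computation of invariant distributions of Feller processes, arXiv:1703.04557.
\bibitem{T} D. Talay, Second-order discretization schemes of stochastic differential systems for the computation of the invariant law, \emph{Stochastics Stochastics Rep.} 29 (1990), 13--36.
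\bibitem{WHL} X. Wen, S. Huang, X. Li, Adaptive time-stepping Euler--Maruyama scheme for SDEs with non-globally Lipschitz coefficients: uniform convergence, stability and ergodicity, arXiv:2608.10855.
\end{thebibliography}

\end{document}
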